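\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\lrk}{\operatorname{lrk}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dir}[1]{\overrightarrow{#1}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}

\theoremstyle{definition}
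\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Large affine spaces of matrices with rank bounded below:\\ the field with two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An affine space of $n\times p$ matrices whose ranks are all at least $r$ has codimension at least $\binom{r+1}{2}$.
De Seguins Pazzis classified the spaces attaining this bound over every field other than $\F_2$.
We classify them over $\F_2$, for all $n$, $p$ and $r$, so that the problem is now solved over every field.
For $r\geq 2$, the spaces are assembled in a unique way from eight small blocks, apart from one exception for $r=2$ and one for $r=3$.
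The case $n=p=r$ settles the classification of the affine spaces of maximal dimension in $\GL_n(\F_2)$:
all of them are reducible as soon as $n\geq 4$.
\end{abstract}

\section{Introduction}

Let $\K$ be a field. We write $\Mat_{n,p}(\K)$ for the space of $n\times p$ matrices over $\K$, we set $\Mat_n(\K):=\Mat_{n,n}(\K)$,
and we write $\GL_n(\K)$ for the general linear group and $\Mata_n(\K)$ for the space of alternating $n\times n$ matrices.
Vectors are columns, and $e_1,e_2,\dots$ are the vectors of the canonical bases.
The translation vector space of an affine space $\calV$ is written $\dir{\calV}$.
Two subsets $\calV$ and $\calV'$ of $\Mat_{n,p}(\K)$ are \textbf{equivalent}, in symbols $\calV\sim\calV'$,
when $\calV'=P\calV P'$ for invertible matrices $P$ and $P'$.
The \textbf{lower rank} $\lrk(\calV)$ is the least rank of a matrix of $\calV$.

How large can an affine space with given lower rank be? Meshulam \cite{Meshulam} answered this for the real field and for algebraically
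closed fields. Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPgivenrank} independently removed the restriction on the field.

\begin{theo}[\cite{Quinlan,dSPgivenrank}]\label{bound}
Over any field, an affine subspace $\calV$ of $\Mat_{n,p}(\K)$ with $\lrk(\calV)\geq r$ satisfies $\codim\calV\geq\binom{r+1}{2}$.
\end{theo}

This article is about the case of equality.

\begin{Def}
Let $r\geq 1$. An affine subspace $\calV$ of $\Mat_{n,p}(\K)$ is \textbf{$r$-optimal} when $\lrk(\calV)\geq r$ and $\codim\calV=\binom{r+1}{2}$.
The $r$-optimal subspaces of $\Mat_r(\K)$, i.e., the $\binom{r}{2}$-dimensional affine spaces contained in $\GL_r(\K)$,
are called the \textbf{maximal} spaces of size $r$.
\end{Def}

\begin{Not}
The \textbf{join} of $\calA\subset\Mat_{a,b}(\K)$ and $\calB\subset\Mat_{c,d}(\K)$ is
$$\calA\vee\calB:=\biggl\{\begin{bmatrix} A & Z\\ 0 & B\end{bmatrix}\mid (A,Z,B)\in\calA\times\Mat_{a,d}(\K)\times\calB\biggr\}.$$
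For $n\geq a$ and $p\geq b$, we write $i_{n,p}(\calA)$ for the set of all $n\times p$ matrices whose upper-left $a\times b$ block lies in $\calA$.
\end{Not}

The join is associative and compatible with equivalence. A maximal space is \textbf{reducible} when it is equivalent to the join of two maximal spaces.
Here are the two classification theorems of de Seguins Pazzis.

\begin{theo}[\cite{dSPnonsingular,dSPbelow}]\label{known}
Assume that $\#\K\geq 3$.
\begin{enumerate}[(a)]
\item Up to equivalence, the maximal spaces are the joins
$$\bigl(P_1+\Mata_{n_1}(\K)\bigr)\vee\cdots\vee\bigl(P_q+\Mata_{n_q}(\K)\bigr)$$
in which the quadratic forms $x\mapsto x^TP_jx$ are non-isotropic. The list of the similarity classes of these forms is a complete invariant.
\item For $r\geq 2$, every $r$-optimal subspace of $\Mat_{n,p}(\K)$ is equivalent to $i_{n,p}(\calW)$ for a maximal space $\calW$ of size $r$,
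which is unique up to equivalence.
\end{enumerate}
\end{theo}

Both statements are false over $\F_2$: see Section 6 of \cite{dSPnonsingular} for (a), and Section 7 of \cite{dSPrange} for (b).
The classification over that field was posed as a problem in \cite{dSPnonsingular}. Two cases were later solved by de Seguins Pazzis,
namely $n=p=r=3$ in \cite{dSPprimitive} and $r=2$ in \cite{dSPrange}. To our knowledge, no case with $r\geq4$ has been settled.
The recent extensions to simple algebras \cite{dSPunits} and to symplectic forms \cite{dSPsymplectic} require the field to be large enough.

We solve the problem over $\F_2$ in all cases. \emph{From now on, $\K=\F_2$.} The building blocks come from the two affine spaces
$$\calG_2:=\left\{\begin{bmatrix} a+1 & a\\ a & d\end{bmatrix}\right\}\quad\text{and}\quad
\calG_3:=\left\{\begin{bmatrix} a+1 & c & a\\ c+1 & b+1 & b\\ a & b & d\end{bmatrix}\right\},$$
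where $a,b,c,d$ range over $\K$.

\begin{Not}
We set $\calU_1:=\{I_1\}$. For $k\in\{2,3\}$, we let $\calU_k$ be the subspace of $\calG_k$ defined by $d=1$, and we let $\calU'_3$ be the subspace of
$\calG_3$ defined by $a=1$. For $k\in\{2,3\}$, we also set
\begin{align*}
\calE_k&:=\biggl\{\begin{bmatrix} B\\ w^T\end{bmatrix}\mid B\in\calG_k,\ w\in\K^k,\ w_k=1\biggr\}\subset\Mat_{k+1,k}(\K),\\
\calS_k&:=\biggl\{\begin{bmatrix} B & w'\\ w^T & t\end{bmatrix}\mid B\in\calG_k,\ w,w'\in\K^k,\ t\in\K,\ w_k+w'_k=1\biggr\}\subset\Mat_{k+1}(\K).
\end{align*}
\end{Not}

\begin{Def}
The \textbf{square blocks} are $\calU_1,\calU_2,\calU_3,\calU'_3$. The \textbf{blocks} are these four spaces together with
$\calE_2,\calE_3,\calE_2^T,\calE_3^T$. The \textbf{weight} of a block is its subscript.

A non-empty list $(\calB_1,\dots,\calB_q)$ of blocks is \textbf{admissible} when $\calE_2$ and $\calE_3$ occur at most in first position, and
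$\calE_2^T$ and $\calE_3^T$ at most in last position. We then call $\calB_1\vee\cdots\vee\calB_q$ an \textbf{admissible join}.
The weight of the list, or of the join, is the sum of the weights of the $\calB_j$'s.
\end{Def}

We state the square case first.

\begin{theo}[Classification theorem for maximal spaces over $\F_2$]\label{squaretheo}
Every join of square blocks is a maximal space. Conversely, every maximal space over $\F_2$ is equivalent to
$\calB_1\vee\cdots\vee\calB_q$ for a unique list $(\calB_1,\dots,\calB_q)$ of square blocks.
\end{theo}

This is trivial in size $1$, and otherwise it is the case $n=p=r$ of our main result.

\begin{theo}[Classification theorem for optimal spaces over $\F_2$]\label{maintheo}
Let $2\leq r\leq\min(n,p)$. Every $r$-optimal subspace of $\Mat_{n,p}(\F_2)$ is equivalent to exactly one of the following spaces,
all of which are $r$-optimal:
\begin{enumerate}[(a)]
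\item $i_{n,p}(\calB_1\vee\cdots\vee\calB_q)$, where $(\calB_1,\dots,\calB_q)$ is an admissible list of weight $r$ whose join has at most $n$ rows and at most $p$ columns;
\item $i_{n,p}(\calS_r)$, when $r\in\{2,3\}$, $n>r$ and $p>r$.
\end{enumerate}
\end{theo}

\begin{Rem}
The case $r=1$ does not depend on the field: the $1$-optimal spaces are the hyperplanes $\{M:\tr(A^TM)=1\}$ with $A\neq0$, and they are classified by $\rk A$
(see \cite{dSPbelow}). With Theorems \ref{known} and \ref{maintheo}, the equality case of Theorem \ref{bound} is thus described for all fields and all $n,p,r$.
\end{Rem}

Counting admissible lists gives the number of equivalence classes.

\begin{cor}
Let $2\leq r\leq\min(n,p)$, and let $\varepsilon\in\{0,1,2\}$ be the number of strict inequalities among $n\geq r$ and $p\geq r$.
The number of equivalence classes of $r$-optimal subspaces of $\Mat_{n,p}(\F_2)$ is the coefficient of $t^r$ in
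$$\frac{(1+t^2+t^3)^\varepsilon}{1-t-t^2-2t^3},$$
increased by $1$ if $\varepsilon=2$ and $r\leq3$.
\end{cor}

The denominator equals $(1-2t)(1+t+t^2)$, and for $\varepsilon=0$ one finds the integer nearest to $2^{r+2}/7$.
For $\varepsilon=2$ and $r=2,3,4,5,6$, the numbers are $5,10,16,35,70$.

There is also a consequence for the linear subspaces $H$ of $\Mat_n(\F_2)$ with a \emph{trivial spectrum}, i.e., in which no matrix has the eigenvalue $1$.
If $\dim H=\binom n2$, then $I_n+H$ is a maximal space. If it is reducible, then all its matrices, $I_n$ included, map some non-zero proper subspace
onto one and the same subspace. Hence Theorem \ref{squaretheo} yields:

\begin{cor}
For $n\geq4$, every $\binom n2$-dimensional linear subspace of $\Mat_n(\F_2)$ with a trivial spectrum has a non-zero proper invariant subspace.
\end{cor}

Such a space is similar to a join of irreducible ones \cite{dSPnonsingular}, and those of size $3$ are listed in \cite{dSPprimitive}.
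The corollary therefore completes the classification up to similarity as well.

\vskip 2mm
\noindent\textbf{Structure of the proof:}
The only outside result that we use is Theorem \ref{bound}. Section \ref{toolsection} collects the tools, and Section \ref{uniquesection} proves uniqueness.
For existence, we first treat the case $p=r$, directly for $r\leq3$ (Paragraph \ref{smallsection}) and then by an induction with two alternating steps.
In the first one, we recover the square spaces of size $r$ by adding a column to the optimal spaces of $r\times(r-1)$ matrices (Paragraph \ref{squaresection}).
Here the field $\F_2$ is an asset: being invertible means having determinant $1$, and this is a \emph{linear} equation in the unknown column.
In the second step, we add rows to the square spaces (Paragraph \ref{tallsection}).
The general case is derived in Paragraphs \ref{sporadicsection} and \ref{generalsection}.

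\section{Basic results}\label{toolsection}

\subsection{Sections and joins}

For linear subspaces $X\subset\K^n$ and $Y\subset\K^p$, we write $X\otimes Y$ for the span of the matrices $xy^T$ with $(x,y)\in X\times Y$.
A choice of bases identifies it with a full matrix space. Orthogonality refers to the form $(x,y)\mapsto x^Ty$.

Let $\calV$ be an $r$-optimal subspace of $\Mat_{n,p}(\K)$. We set $Q:=\Mat_{n,p}(\K)/\dir{\calV}$, we write $\omega\in Q$ for the common class of the matrices of $\calV$,
and we write $x*y\in Q$ for the class of $xy^T$. Thus $\omega$ is not a sum of fewer than $r$ products $x*y$.
A \textbf{section} of $\calV$ is a non-empty set of the form $\calV\cap(X\otimes Y)$.
Point (b) below is the dimension count of \cite[Paragraph 3.1]{dSPbelow}, which goes back to \cite{Meshulam}.

\begin{lemme}\label{sectionlemma}
\begin{enumerate}[(a)]
\item One has $\lrk(\calV)=r$.
\item Every section $\calV\cap(X\otimes Y)$ is $r$-optimal in $X\otimes Y$, and $X\otimes Y$ then projects onto $Q$.
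\item One has $\dim(x*\K^p)\leq r$ for every $x\in\K^n$.
\end{enumerate}
\end{lemme}

\begin{proof}
Point (a) follows from Theorem \ref{bound}. The codimension of a section in $X\otimes Y$ is the dimension of the image of $X\otimes Y$ in $Q$.
It is at least $\binom{r+1}{2}=\dim Q$ by Theorem \ref{bound}, whence (b).
For (c), we may assume that $x=e_1$. Deleting the first row turns $\calV$ into a space with lower rank at least $r-1$ and
codimension $\binom{r+1}{2}-\dim(x*\K^p)$, and this codimension is at least $\binom r2$.
\end{proof}

We define the space of \textbf{free vectors} of $\calV$ as
$$\Fr(\calV):=\{x\in\K^n:\ x*\K^p=\{0\}\},$$
and we call $\calV$ \textbf{reduced} when $\Fr(\calV)$ and $\Fr(\calV^T)$ are zero.
Note that $\Fr(\calV)=\{0\}$ if $n=r$: otherwise $e_1$ would be free after a change of basis, and some matrix of $\calV$ would have a zero row.

\begin{lemme}\label{joinlemma}
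\begin{enumerate}[(a)]
\item If $\calA$ is $m$-optimal with $m$ columns and $\calB$ is $k$-optimal with $k$ rows, then $\calA\vee\calB$ is $(m+k)$-optimal.
\item Let $\calV\subset\Mat_{n,r}(\K)$ be $r$-optimal, and let $0<k<r$. Assume that every matrix of $\calV$ reads
$\begin{bmatrix} A & Z\\ 0 & C\end{bmatrix}$ with $C\in\GL_k(\K)$.
Then $\calV=\calA\vee\calC$, where $\calA\subset\Mat_{n-k,r-k}(\K)$ is $(r-k)$-optimal and $\calC$ is maximal.
\end{enumerate}
\end{lemme}

\begin{proof}
Point (a) follows from $\binom{m+1}{2}+\binom{k+1}{2}+mk=\binom{m+k+1}{2}$.
In (b), let $\calA$ and $\calC$ be the sets of all the matrices $A$ and $C$ that occur. The columns of each $A$ are independent, so
Theorem \ref{bound} gives $\codim\calA\geq\binom{r-k+1}{2}$ and $\codim\calC\geq\binom{k+1}{2}$.
As $\calV\subset\calA\vee\calC$, the same identity forces equality throughout.
\end{proof}

In particular, a maximal space of size $r$ is reducible as soon as all its matrices map $D$ into $R$, for two fixed subspaces with $0<\dim D=\dim R<r$.

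\subsection{Witnesses}

When $p=r$, we describe an optimal space by rank $1$ equations. This dual point of view is that of Quinlan \cite{Quinlan}.

\begin{Def}
Let $\calV\subset\Mat_{n,r}(\K)$ be $r$-optimal. A \textbf{witness} of $x\in\K^r\setminus\{0\}$ is a vector $y\in\K^n$ such that $y^TMx=1$ for all $M\in\calV$.
A \textbf{witness map} assigns a witness $f(x)$ to each $x\neq0$.
\end{Def}

\begin{lemme}\label{witnesslemma}
Every $r$-optimal space $\calV\subset\Mat_{n,r}(\K)$ has a witness map. For any such map $f$:
\begin{enumerate}[(a)]
\item The equations $f(x)^TMx=1$, for $x\neq0$, define $\calV$. In particular, the matrices $f(x)x^T$ span a space of dimension $\binom{r+1}{2}$.
\item If some matrix of $\calV$ has its first $n-r$ rows zero, then every linear combination of the matrices $f(x)x^T$ whose last $r$ rows vanish is zero.
\end{enumerate}
\end{lemme}

\begin{proof}
For $x\neq0$, the affine space $\calV x$ avoids $0$, so some linear form equals $1$ on it. This gives a witness map.
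The equations in (a) define an affine space with lower rank $r$ that includes $\calV$, and it equals $\calV$ by Theorem \ref{bound}.
If $S$ is a combination as in (b), then $M\mapsto\tr(S^TM)$ vanishes on $\dir\calV$ and on the matrices whose first $n-r$ rows are zero.
These two spaces span $\Mat_{n,r}(\K)$ by Lemma \ref{sectionlemma}(b).
\end{proof}

By (a), two optimal spaces are equivalent whenever they have witness maps that agree up to changes of bases in $\K^r$ and $\K^n$.

\subsection{Properties of the blocks}\label{blocksection}

Let $k\in\{2,3\}$. For $B=\begin{bmatrix} B_0 & v\\ (v')^T & d\end{bmatrix}\in\Mat_k(\K)$ and $x=(z,t)\in\K^{k-1}\times\K$, we have
$$(x+e_k)^TBx=z^TB_0z+t\,z^Tv+(t+1)\,z^Tv'.$$
This equals $1$ for all $z\neq0$ and all $t$ if and only if $v=v'$ and $z^TB_0z+z^Tv=1$ for all $z\neq0$. In other words,
\begin{equation}\label{eqG}
\calG_k=\bigl\{B\in\Mat_k(\K):\ \forall x\in\K^k\setminus\K e_k,\ (x+e_k)^TBx=1\bigr\}.
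\end{equation}
For $k=3$, each of these six equations is the sum of the other five, because
\begin{equation}\label{sixrel}
\sum_{x\in\K^3\setminus\K e_3}(x+e_3)x^T=0.
\end{equation}
Indeed, the terms with $x\in\K e_3$ would be zero, and a polynomial of degree at most $2$ sums to zero over $\K^3$.

By \eqref{eqG}, every $B\in\calG_k$ has its kernel inside $\K e_k$. Hence $B$ is singular if and only if its last column is zero.
In that case its last row is zero too, and $B_0$ is invertible.
It follows that $\calU_k$, $\calE_k$ and $\calS_k$ have lower rank at least $k$, and that $\calU'_3\subset\GL_3(\K)$.
As $\codim\calG_k=\binom{k+1}{2}-1$, the blocks of weight $k$ and the space $\calS_k$ are $k$-optimal.
With Lemma \ref{joinlemma}(a), this proves that \emph{all the spaces listed in Theorem \ref{maintheo} are $r$-optimal}.

We also get \textbf{standard witness maps}: $f(x)=x+e_k$ for $x\notin\K e_k$, and
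\begin{equation}\label{standard}
f(e_k)=e_k\ \text{ for }\calU_k,\qquad f(e_3)=e_1\ \text{ for }\calU'_3,\qquad f(e_k)=e_{k+1}\ \text{ for }\calE_k.
\end{equation}
Note that $\calG_k$, $\calS_k$ and the square blocks equal their transposes, and that $(\calA\vee\calB)^T\sim\calB^T\vee\calA^T$.
Therefore the conclusion of Theorem \ref{maintheo} holds for $\calV$ if and only if it holds for $\calV^T$.

\begin{lemme}\label{blocklemma}
Let $k\in\{2,3\}$.
\begin{enumerate}[(a)]
\item The matrices of $\dir{\calG_k}$ are symmetric. The space $\dir{\calU_k}$ contains no rank $1$ matrix, whereas $\dir{\calU'_3}$ contains $e_3e_3^T$.
\item The space $\dir{\calU_k}z$ is a hyperplane of $\K^k$ for all $z\neq0$, and $\dir{\calU'_3}z$ is a hyperplane of $\K^3$ for all $z\notin\K e_1$.
In these cases, $z$ has a unique witness.
\item The set $\calE_kz$ spans $\K^{k+1}$ for all $z\neq0$.
\end{enumerate}
\end{lemme}

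\begin{proof}
(a) A symmetric rank $1$ matrix reads $vv^T$ with $v\neq0$. If it lies in $\dir{\calG_k}$, then $v_i=v_iv_k$ for all $i$, so its $(k,k)$ entry $v_k$ equals $1$.
The rest is read off the definitions.

(b) These spaces are orthogonal to any witness of $z$, so it suffices to bound their dimensions from below.
The space $\dir{\calU_2}$ is spanned by an invertible matrix. Both $\dir{\calU_3}z$ and $\dir{\calU'_3}z$ contain
$(z_2,z_1,0)$ and $(0,z_2+z_3,z_2)$, which are independent if $z_2=1$. If $z_2=0$ and $z\neq0$, both contain $e_2$.
In that case the first one also contains the non-zero vector $(z_1+z_3,0,z_1)$, and the second one contains $(0,0,z_3)$.

(c) The space $\dir{\calE_k}z$ equals $\K^k\times\{0\}$ if $z=e_k$, and it includes $(\dir{\calU_k}z)\times\K$ otherwise.
Hence $\calE_kz$ is an affine hyperplane that avoids $0$.
\end{proof}

The following remark will be used twice: if $X$ and $Y$ are non-zero and $X\otimes Y$ consists of symmetric matrices, then $\dim X=\dim Y=1$.
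Indeed, a non-zero matrix $xy^T$ is symmetric only if $x=y$.

\section{The uniqueness statement}\label{uniquesection}

We first remove the operator $i_{n,p}$ by means of free vectors, as in Section 2 of \cite{dSPbelow}.

\begin{claim}
The admissible joins and the spaces $\calS_2$ and $\calS_3$ are reduced.
\end{claim}

\begin{proof}
We know that the square blocks and $\calE_k^T$ have no non-zero free vector. A free vector of $\calE_k$ is orthogonal to all witnesses, and the standard witnesses span $\K^{k+1}$.
Hence all the blocks are reduced. The components of a free vector of a join are free for the corresponding blocks, and a free vector of $\calS_k$ is free for $\calE_k$.
The same arguments apply to the transposes.
\end{proof}

If $\calX\subset\Mat_{a,b}(\K)$ is reduced, then the spaces of free vectors of $i_{n,p}(\calX)$ and of its transpose are $\Vect(e_{a+1},\dots,e_n)$ and $\Vect(e_{b+1},\dots,e_p)$.
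Assume that $\calX'$ is also reduced and that $i_{n,p}(\calX')=P\,i_{n,p}(\calX)\,(P')^T$ with $P$ and $P'$ invertible.
Then $P$ and $P'$ map these two spaces onto their counterparts for $\calX'$. Hence $\calX'\subset\Mat_{a,b}(\K)$, the matrices $P$ and $P'$ are block lower-triangular,
and their upper-left blocks show that $\calX\sim\calX'$.

An admissible join of weight $r$ with $r+1$ rows and $r+1$ columns has two non-square blocks, so that $r\geq4$. Hence the spaces of type (b) in Theorem \ref{maintheo}
are not equivalent to spaces of type (a). It remains to recover the blocks from an admissible join.

Say that a pair $(D,R)$ of non-zero proper subspaces of $\K^b$ and $\K^a$ \textbf{splits} the affine space $\calX\subset\Mat_{a,b}(\K)$ when
$\calX D\subset R$ and $R\otimes D^\bot\subset\dir\calX$.

\begin{claim}\label{nosplit}
No pair splits a block.
\end{claim}

\begin{proof}
This is trivial for $\calU_1$. It follows from Lemma \ref{blocklemma}(a) for $\calU_2$ and $\calU_3$, and from Lemma \ref{blocklemma}(c) for $\calE_k$.
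If $(D,R)$ split $\calE_k^T$, then $(R^\bot,D^\bot)$ would split $\calE_k$.
If $(D,R)$ split $\calU'_3$, then $R\otimes D^\bot$ would consist of symmetric matrices, so $\dim R=1$ and $\dim D=2$. This is impossible since $\calU'_3\subset\GL_3(\K)$.
\end{proof}

Call a splitting pair \textbf{tight} when $R=\Vect(\calX D)$ and $D=\{x:\calX x\subset R\}$.
Let $\calX=\calB_1\vee\cdots\vee\calB_q$ be an admissible join. For $0\leq j\leq q$, let $D_j$ and $R_j$ be the coordinate subspaces that correspond, respectively,
to the columns and to the rows of the first $j$ blocks.

\begin{claim}
The tight pairs of $\calX$ are the pairs $(D_j,R_j)$ with $0<j<q$.
\end{claim}

\begin{proof}
The matrices of a block have no common non-zero kernel vector, and their ranges span the target space (use Lemma \ref{blocklemma}(c) for $\calE_k$ and $\calE_k^T$).
Hence these pairs are tight.

Conversely, let $(D,R)$ be tight, and let $j\geq1$ be least such that $D\subset D_j$. For $x\in D\setminus D_{j-1}$, we have
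$R_{j-1}=(R_{j-1}\otimes D_{j-1}^\bot)x\subset R$. By tightness, $D_{j-1}\subsetneq D\subset D_j$ and $R_{j-1}\subsetneq R\subset R_j$,
and $D=D_j$ if and only if $R=R_j$. If these equalities failed, then $(D/D_{j-1},R/R_{j-1})$ would split $\calB_j$, contradicting Claim \ref{nosplit}.
\end{proof}

An equivalence between two admissible joins preserves tight pairs. Hence the two lists have the same length, and their $j$-th terms are equivalent for each $j$.
Finally, the eight blocks are pairwise inequivalent: only $\calU_3$ and $\calU'_3$ have the same format, and Lemma \ref{blocklemma}(a) tells them apart.
This proves the uniqueness statement in Theorem \ref{maintheo}.

\section{The existence statement}

The first three paragraphs are devoted to the following result.

\begin{prop}\label{tallprop}
Let $n\geq r\geq1$. Every $r$-optimal subspace of $\Mat_{n,r}(\K)$ is equivalent to $i_{n,r}(\calX)$, where $\calX$ is an admissible join of weight $r$ with $r$ columns.
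\end{prop}

Such a space $\calX$ reads $\calN$, $\calE_k$ or $\calE_k\vee\calN$, where $\calN$ is a join of square blocks.
We will freely use the fact that $i_{a,b}(\calA)\vee i_{c,d}(\calB)\sim i_{a+c,b+d}(\calA\vee\calB)$, which is seen by permuting rows and columns.

\subsection{The existence statement for $p=r$ (I): the case $r\leq3$}\label{smallsection}

Let $\calV\subset\Mat_{n,r}(\K)$ be $r$-optimal, with witness map $f$. If $r=1$, then $\calV\sim i_{n,1}(\calU_1)$.

Assume that $r=2$. The three matrices $f(x)x^T$ are independent and the three non-zero vectors of $\K^2$ sum to zero, so $f$ is not constant.
Hence either exactly two values of $f$ are equal, or the three values are distinct with sum zero, or they are independent.
Since $\GL_2(\K)$ induces all the permutations of $\K^2\setminus\{0\}$, each case gives a single equivalence class.
These are the classes of $i_{n,2}(\calU_1\vee\calU_1)$, $i_{n,2}(\calU_2)$ and $i_{n,2}(\calE_2)$, respectively.

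Assume that $r=3$. The seven matrices $f(x)x^T$ span a $6$-dimensional space, so there is a unique non-empty set $T\subset\K^3\setminus\{0\}$ such that
\begin{equation}\label{Trel}
\sum_{x\in T}f(x)x^T=0.
\end{equation}
For $M\in\calV$, we get $\sum_{x\in T}f(x)^TMx=0$, so $\#T$ is even. Moreover $\#T\neq2$, as the matrices $f(x)x^T$ are distinct.
Identity \eqref{Trel} says that each coordinate of $f_{|T}$ is the family of coefficients of a linear relation between the vectors of $T$.

\paragraph{The case $\#T=4$.}
The set $T$ spans $\K^3$, so its vectors satisfy exactly one non-trivial relation. As $f$ does not vanish, this relation is $\sum_{x\in T}x=0$, and $f$ is constant on $T$.
Thus $T$ is an affine plane avoiding $0$. After changing bases, $T=\{x:x_3=1\}$ and $f=e_n$ on $T$. The last row of every matrix of $\calV$ is then
$\begin{bmatrix}0&0&1\end{bmatrix}$. We conclude by Lemma \ref{joinlemma}(b) and the case $r=2$.

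\paragraph{The case $\#T=6$.}
We may assume that $T=\K^3\setminus\K e_3$. The relations between the vectors of $T$ form a $3$-dimensional space.
By \eqref{sixrel}, it contains the three coordinates of $x\mapsto x+e_3$, which are independent because this map permutes $T$.
Hence there is a matrix $G\in\Mat_{n,3}(\K)$ such that
$$\forall x\in T,\quad f(x)=G(x+e_3).$$
As $f$ does not vanish, $\Ker G\subset\K e_3$.

Assume first that $Ge_3=0$. After changing the basis of $\K^n$, we have $f(x)=x_1e_{n-1}+x_2e_n$ on $T$.
Write the last two rows of $M\in\calV$ as $\begin{bmatrix} C & c\end{bmatrix}$ with $C\in\Mat_2(\K)$.
Then $z^T(Cz+tc)=1$ for all $z\in\K^2\setminus\{0\}$ and $t\in\K$, so $c=0$ and $C$ is invertible.
After permuting the columns, we conclude by Lemma \ref{joinlemma}(b) and the cases $r\leq2$.

Assume now that $G$ is one-to-one. If $f(e_3)=Gx$ for some $x\in T$, we choose the basis of $\K^3$ so that $x=e_1$, keeping $e_3$.
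Thus $f(e_3)$ equals $Ge_3$, or equals $Ge_1$, or lies outside $\im G$. Take a basis of $\K^n$ that starts with $Ge_1,Ge_2,Ge_3$, followed by $f(e_3)$ in the last case.
Then $f$ is one of the standard maps \eqref{standard}, and $\calV$ is equivalent to $i_{n,3}(\calU_3)$, $i_{n,3}(\calU'_3)$ or $i_{n,3}(\calE_3)$, respectively.

\vskip 2mm
This proves Proposition \ref{tallprop} for $r\leq3$. We record a by-product.

\begin{Rem}\label{E3remark}
If $T=\K^3\setminus\K x_0$ with $x_0\neq0$, and $f(x_0)\notin\Vect f(T)$, then either $\calV\sim i_{n,3}(\calE_3)$, or $f(x+x_0)=f(x)$ for all $x\in T$.
\end{Rem}

\subsection{The existence statement for $p=r$ (II): adding a column}\label{squaresection}

\begin{prop}\label{squareprop}
Let $r\geq4$, and assume that Proposition \ref{tallprop} holds for $r-1$. Then every maximal space of size $r$ is reducible.
\end{prop}

We need three lemmas. The first one is due to de Seguins Pazzis \cite[Proposition 10]{dSPgivenrank}, and it is also the starting point of the induction in \cite{dSPnonsingular}.
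We include a short proof.

\begin{lemme}\label{columnlemma}
If $\calV$ is a maximal space, then there is an index $j$ such that $\dir\calV$ contains no matrix $xe_j^T$ with $x\neq0$.
\end{lemme}

\begin{proof}
After a left multiplication, $\calV$ contains the identity matrix $I$. Assume that $x_je_j^T\in\dir\calV$ with $x_j\neq0$ for every $j$.
Draw an arc from $j$ to $i$ whenever the $i$-th entry of $x_j$ is $1$. This directed graph has a cycle, possibly a loop. Let $J$ be the vertex set of a shortest one,
and set $M:=\sum_{j\in J}x_je_j^T$. By minimality, the $J\times J$ submatrix $M_J$ of $M$ is a permutation matrix.
Hence $\det(I+M)=\det(I+M_J)=0$, although $I+M\in\calV$.
\end{proof}

\begin{lemme}\label{symlemma}
A join of square blocks of total size $s\geq3$ is not equivalent to a space of symmetric matrices.
\end{lemme}

\begin{proof}
Let $\calN$ be a space of symmetric matrices that is equivalent to such a join. If there are several blocks, then $\dir\calN$ includes $X\otimes Y$
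for some non-zero spaces with $\dim X+\dim Y=s\geq3$, which is impossible. Hence $s=3$ and $\dim\calN=3$.

Alternating $3\times3$ matrices are singular, so the diagonals of the matrices of $\calN$ form an affine subspace of $\K^3$ that avoids $0$.
As $u^TNu=\sum_iu_iN_{i,i}$ for symmetric $N$, some vector $u$ satisfies $u^TNu=1$ for all $N\in\calN$. After a congruence, $u=e_1$. Every matrix of $\calN$ then reads
$$N=\begin{bmatrix}1&a&b\\ a&c&t\\ b&t&d\end{bmatrix},\qquad\text{with}\quad 1=\det N=t+ad+bc+cd.$$
Hence $N\mapsto(a,b,c,d)$ maps $\calN$ bijectively onto a $3$-dimensional affine subspace of $\K^4$ on which $ad+bc+cd$ is an affine function.
The polar form of $ad+bc+cd$ thus vanishes identically on a $3$-dimensional subspace of $\K^4$. This is absurd, because that form is non-degenerate.
\end{proof}

\begin{lemme}\label{E3lemma}
There is no affine map $\varphi:\calE_3\to\K^4$ such that $\begin{bmatrix}E&\varphi(E)\end{bmatrix}$ is invertible for all $E\in\calE_3$.
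\end{lemme}

\begin{proof}
Assume that there is one. Write the last row of $E$ as $w^T=\begin{bmatrix}u&v&1\end{bmatrix}$, and its upper block as $B\in\calG_3$, with parameters $a,b,c,d$.
After adding a fixed combination of the first two columns to the last one, we have
$$\begin{bmatrix}E&\varphi(E)\end{bmatrix}=\begin{bmatrix} B&\alpha(B)+ux+vy\\ w^T&\beta(B)\end{bmatrix},$$
where $\alpha$ and $\beta$ are affine maps and $x,y\in\K^3$ are fixed.
If $a=b=d=0$, the third row of $B$ is zero, so the third entry of the last column is $1$ for all $u,v$. Therefore
\begin{equation}\label{singularB}
x_3=y_3=0,\qquad\text{and}\qquad\alpha(B)_3=1\ \text{ whenever }a=b=d=0.
\end{equation}
Let $\widetilde B$ be the adjugate of $B$. The determinant of the above matrix is
\begin{equation}\label{detE3}
\beta(B)\det B+w^T\widetilde B\bigl(\alpha(B)+ux+vy\bigr)=1.
\end{equation}
The functions $1,u,v,uv$ on $\K^2$ are independent, so the coefficient of $uv$ vanishes:
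$$y_1\widetilde B_{1,1}+y_2\widetilde B_{1,2}+x_1\widetilde B_{2,1}+x_2\widetilde B_{2,2}=0.$$
However, the four functions
$$\widetilde B_{1,1}=bd+b+d,\quad\widetilde B_{1,2}=cd+ab,\quad\widetilde B_{2,1}=cd+ab+d,\quad\widetilde B_{2,2}=ad+a+d$$
are linearly independent on $\K^4$. Hence $x=y=0$.

Now the coefficients of $u$ and $v$ in \eqref{detE3} show that $\widetilde B\alpha(B)\in\K e_3$, so $\alpha(B)\in\K\,Be_3$ whenever $B$ is invertible.
In particular, $\alpha(B)_3=0$ if $d=0$ and $(a,b)\neq(0,0)$. By \eqref{singularB}, the affine function $B\mapsto\alpha(B)_3$ takes the value $1$
at exactly one of the four points of the plane $c=d=0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{squareprop}]
Let $\calV$ be maximal of size $r$. By Lemma \ref{columnlemma}, we may assume that deleting the last column is one-to-one on $\calV$. Then
$$\calV=\bigl\{\begin{bmatrix}M&\varphi(M)\end{bmatrix}\mid M\in\calW\bigr\},$$
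where $\varphi$ is affine and $\calW\subset\Mat_{r,r-1}(\K)$ has lower rank $r-1$ and codimension $r(r-1)-\binom r2=\binom r2$.
Thus $\calW$ is $(r-1)$-optimal. We may therefore assume that it is one of $i_{r,r-1}(\calN)$, $\calE_2\vee\calN$, $\calE_3\vee\calN$ or $\calE_3$,
where $\calN$ is a join of square blocks.

\vskip 2mm
\noindent\textbf{Case 1: $\calW=i_{r,r-1}(\calN)$.}
After adding a fixed combination of the first $r-1$ columns to the last one, the matrices of $\calV$ read
$$\begin{bmatrix}N&\alpha(N)+Bz\\ z^T&\beta(N)\end{bmatrix}\qquad\text{with }(N,z)\in\calN\times\K^{r-1},$$
where $\alpha$ and $\beta$ are affine and $B\in\Mat_{r-1}(\K)$ is fixed. Their invertibility means that
$\beta(N)+z^TN^{-1}(\alpha(N)+Bz)=1$. Taking $z=0$ and then $z=N^Tu$, we get
$$\forall u\in\K^{r-1},\quad u^TBN^Tu=u^T\alpha(N).$$
Polarizing shows that $BN^T=NB^T$, whence $N\im(B^T)=\im B$. Taking $u\in\Ker B^T$ shows that $\alpha(N)\in\im B$.
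Thus every matrix of $\calV$ maps $\im(B^T)\times\K$ into $\im(B)\times\K$, and both spaces have dimension $1+\rk B$.
As $\calN B^T$ consists of symmetric matrices and $r-1\geq3$, Lemma \ref{symlemma} shows that $B$ is singular. Hence $\calV$ is reducible.

\vskip 2mm
\noindent\textbf{Case 2: $\calW=\calE_2\vee\calN$.}
The matrices of $\calV$ read
\begin{equation}\label{shape}
\begin{bmatrix}E&Z&\alpha_1(E,N)+\gamma_1(Z)\\ 0&N&\alpha_2(E,N)+\gamma_2(Z)\end{bmatrix},
\end{equation}
where $E\in\calE_2$, $N\in\calN$, $Z$ is arbitrary, the $\alpha_i$'s are affine and the $\gamma_i$'s are linear.
Let $\nu=\nu(E)$ be the non-zero vector of $\Ker E^T$. For $E=\begin{bmatrix}a+1&a\\ a&d\\ w&1\end{bmatrix}$, it is given by the following table.
$$\begin{array}{c|c|c|c|c}
(a,d,w)&(0,0,0),\,(0,0,1)&(1,0,0),\,(1,1,0)&(0,1,1),\,(1,0,1)&(0,1,0),\,(1,1,1)\\ \hline
\nu&(0,1,0)&(1,0,1)&(1,1,1)&(0,1,1)
\end{array}$$
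Call these values $\nu_1,\dots,\nu_4$, and note that $\nu_1+\nu_2+\nu_3=0$.
The row $\begin{bmatrix}\nu^T&\nu^TZN^{-1}\end{bmatrix}$ annihilates the first $r-1$ columns of \eqref{shape}, so its product with the last one is $1$.
Subtracting the same identity for $Z=0$, we find
\begin{equation}\label{E2eq}
\nu^T\gamma_1(Z)+\nu^TZN^{-1}\alpha_2(E,N)+\nu^TZN^{-1}\gamma_2(Z)=0.
\end{equation}
Polarizing in $Z$ gives $\nu^TZN^{-1}\gamma_2(Z')=\nu^TZ'N^{-1}\gamma_2(Z)$. The row $\nu^TZ$ is arbitrary, so $\gamma_2(Z')=0$ whenever $\nu^TZ'=0$.
Using this for $\nu_1$ and $\nu_2$, we obtain $\gamma_2=0$.

Now \eqref{E2eq} shows that $N^{-1}\alpha_2(E,N)$ depends only on $\nu(E)$. Let $x_i$ be its value when $\nu(E)=\nu_i$.
Summing \eqref{E2eq} over $\nu_1,\nu_2,\nu_3$ gives $\nu_1^TZ(x_1+x_3)+\nu_2^TZ(x_2+x_3)=0$ for all $Z$, so $x_1=x_2=x_3$.
For fixed $N$, the affine map $E\mapsto\alpha_2(E,N)+Nx_1$ therefore vanishes at six of the eight points of $\calE_2$, and hence everywhere.
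After a column operation, the last $r-3$ rows of \eqref{shape} become $\begin{bmatrix}0&N&0\end{bmatrix}$.
Every matrix of $\calV$ then maps $\Vect(e_1,e_2,e_r)$ into $\Vect(e_1,e_2,e_3)$, and $\calV$ is reducible.

\vskip 2mm
\noindent\textbf{Case 3: $\calW=\calE_3$ or $\calW=\calE_3\vee\calN$.}
The first option contradicts Lemma \ref{E3lemma}. In the second one, write the matrices of $\calV$ as in \eqref{shape}, fix $N$ and take $Z=0$.
The first four rows are independent, so $\begin{bmatrix}E&\alpha_1(E,N)\end{bmatrix}$ is invertible for all $E\in\calE_3$.
This contradicts Lemma \ref{E3lemma} again.
\end{proof}

\begin{Rem}
For a given $\calW$, the difference of two possible maps $\varphi$ takes each $M$ into $\im M$.
Maps with this property are the \emph{range-compatible} maps studied by de Seguins Pazzis, and Case 1 is akin to his example of the diagonal of a symmetric matrix over $\F_2$.
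He applied such maps to the case $r=2$ of the present problem in \cite{dSPrange}.
\end{Rem}

\subsection{The existence statement for $p=r$ (III): adding rows}\label{tallsection}

\begin{prop}\label{peelprop}
Let $\calN$ be a maximal space of size $m\geq1$ and $\calC$ be a square block of size $k$, with $r:=m+k\geq3$.
Let $\calV\subset\Mat_{n,r}(\K)$ be an $r$-optimal space that contains $\begin{bmatrix}0\\ M\end{bmatrix}$ for all $M\in\calN\vee\calC$.
If $r=3$, assume that $\calV$ is not equivalent to $i_{n,3}(\calE_3)$.

Then, by adding suitable combinations of the first $n-r$ rows to the last $k$ rows, one turns $\calV$ into $\calA\vee\calC$ for some $m$-optimal space $\calA\subset\Mat_{n-k,m}(\K)$.
\end{prop}

Let $h$ be the standard witness map of $\calC$ (with $h(1)=1$ if $k=1$). Set $\Omega:=\K^k\setminus\{0\}$ if $k\leq2$, and $\Omega:=\K^3\setminus\K e_1$ if $k=3$.
By Lemma \ref{blocklemma}(b), each $z\in\Omega$ has $h(z)$ as its only witness for $\calC$.
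The vectors $h(z)$ with $z\in\Omega$ span $\K^k$, and by \eqref{sixrel} the equations $h(z)^TCz=1$ with $z\in\Omega$ suffice to define $\calC$.

Let $f$ be a witness map of $\calV$. Let $x=(t,z)\in\K^m\times\Omega$, and write $f(x)=(g,y,y')\in\K^{n-r}\times\K^m\times\K^k$.
Then $y^T(Nt+Zz)+(y')^TCz=1$ for all $N\in\calN$, all $C\in\calC$ and all $Z$. Hence $y=0$ and $y'=h(z)$, that is,
$$f(t,z)=\bigl(g(t,z),0,h(z)\bigr).$$
By Lemma \ref{witnesslemma}(b), for any family of vectors $x_i=(t_i,z_i)$ of $\K^m\times\Omega$,
\begin{equation}\label{lift}
\sum_ih(z_i)x_i^T=0\ \Longrightarrow\ \sum_ig(x_i)x_i^T=0.
\end{equation}

\begin{claim}\label{independent}
For $z\in\Omega$, the vector $g(t,z)$ does not depend on $t$.
\end{claim}

\begin{proof}
Assume first that $m\geq2$. Any two points of $\K^m\times\{z\}$ lie in an affine plane $\Pi\subset\K^m\times\{z\}$.
As $0\notin\Pi$, the only non-trivial linear relation between the vectors of $\Pi$ is $\sum_{x\in\Pi}x=0$.
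By \eqref{lift} we have $\sum_{x\in\Pi}g(x)x^T=0$, so $g$ is constant on $\Pi$.

Assume next that $(m,k)=(1,2)$. As $\sum_{z\in\Omega}h(z)=0$, the six vectors of $\K\times\Omega$ satisfy the hypothesis of \eqref{lift}.
Hence \eqref{Trel} holds with $T=\K^3\setminus\K e_1$. The $(n-2)$-th entry of $f$ vanishes on $T$, whereas that of $f(e_1)$ is $1$, because
some matrix of $\calV$ maps $e_1$ to $e_{n-2}$. The claim now follows from Remark \ref{E3remark}.

Assume finally that $(m,k)=(1,3)$, and set $\Delta(z):=g(0,z)+g(1,z)$. If $\sum_ih(z_i)=0$, then \eqref{lift} applies to the family of all the vectors $(0,z_i)$ and $(1,z_i)$,
and the last three columns give $\sum_i\Delta(z_i)z_i^T=0$. We use this for the two bases
$$(e_1+e_3,\ e_2,\ e_1+e_2)\qquad\text{and}\qquad(e_1+e_3,\ e_2+e_3,\ e_1+e_2+e_3)$$
of $\K^3$, over each of which $h$ sums to zero. It follows that $\Delta$ vanishes on their union, which is $\Omega\setminus\{e_3\}$.
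The values of $h$ on this set span $\K^3$, so $h(e_3)$ is the sum of some of them. Therefore $\Delta(e_3)e_3^T=0$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peelprop}]
By Claim \ref{independent}, we may write $g(z)$ for $g(t,z)$. Fix $t\in\K^m\setminus\{0\}$.
If $\sum_ih(z_i)=0$, then \eqref{lift} applies to the vectors $(0,z_i)$ and $(t,z_i)$, and it yields $\sum_ig(z_i)=0$.
Hence there is a matrix $\Lambda\in\Mat_{k,n-r}(\K)$ such that $g(z)=\Lambda^Th(z)$ for all $z\in\Omega$.

In each matrix of $\calV$, add to the last $k$ rows the product of $\Lambda$ with the first $n-r$ rows.
If $\begin{bmatrix}D&C\end{bmatrix}$ denotes the new last $k$ rows, with $C\in\Mat_k(\K)$, then the witness equations read
$$\forall(t,z)\in\K^m\times\Omega,\quad h(z)^T(Dt+Cz)=1.$$
Hence $C\in\calC$ and $D=0$. Lemma \ref{joinlemma}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tallprop}]
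We use induction on $r$. By Paragraph \ref{smallsection}, we may assume that $r\geq4$.
By Proposition \ref{squareprop} and the induction hypothesis, every maximal space of size $r$ is equivalent to a join of at least two square blocks.

Let $\calV\subset\Mat_{n,r}(\K)$ be $r$-optimal. After row operations, $\calV$ contains a matrix whose first $n-r$ rows are zero.
By Lemma \ref{sectionlemma}(b), the matrices of $\calV$ with this property form a maximal space of size $r$.
After a further equivalence, Proposition \ref{peelprop} applies, and we conclude by applying the induction hypothesis to $\calA$.
\end{proof}

Together with Section \ref{uniquesection}, this proves Theorem \ref{squaretheo}.

\subsection{The existence statement in the general case (I): the spaces $\calS_2$ and $\calS_3$}\label{sporadicsection}

From now on, $\calV$ is an $r$-optimal subspace of $\Mat_{n,p}(\K)$, with $r\geq2$.
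A \textbf{tall section} of $\calV$ is a section $\calV\cap(\K^n\otimes Y)$ with $\dim Y=r$.
By Lemma \ref{sectionlemma}, tall sections exist, and they are described by Proposition \ref{tallprop}.

\begin{prop}\label{sporadicprop}
Assume that $r\in\{2,3\}$ and that some tall section of $\calV$ is equivalent to $i_{n,r}(\calE_r)$. Then $\calV\sim i_{n,p}(\calE_r)$, or else $p>r$ and $\calV\sim i_{n,p}(\calS_r)$.
\end{prop}

\begin{proof}
We may assume that the matrices of $\calV$ whose last $p-r$ columns vanish form the space $i_{n,r}(\calE_r)$. Let $f$ be its standard witness map, and set $\Gamma:=\K^r\setminus\{0\}$.
By Lemmas \ref{sectionlemma}(b) and \ref{witnesslemma}(a), we can identify $Q$ with a space of functions on $\Gamma$, in such a way that the class of
$\begin{bmatrix}M&0\end{bmatrix}$ is $z\mapsto f(z)^TMz$ for all $M\in\Mat_{n,r}(\K)$. Then $\omega$ is the constant function $1$.

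For $x\in\K^n$, define $\widehat x:z\mapsto f(z)^Tx$. These functions form the space $F$ with basis
$$z_1,\dots,z_{r-1},\quad 1+z_r,\quad\delta,$$
where $\delta$ is the indicator function of $\{e_r\}$. Let $L$ be the space of linear forms on $\K^r$, seen as functions on $\Gamma$.
For $y\in\K^r\times\{0\}$, the function $x*y$ is the pointwise product of $\widehat x$ with the linear form $z\mapsto\sum_{i\leq r}y_iz_i$.

Call $g\in F$ \emph{full} when its support spans $\K^r$. This holds as soon as the support has at least $2^{r-1}$ elements, and it implies that $\dim(gL)=r$.
By Lemma \ref{sectionlemma}(c), we have $x*\K^p=\widehat xL$ whenever $\widehat x$ is full.
If $\widehat x=0$ and $g=\widehat{x'}$ is full, then $x*y=(x+x')*y+x'*y$ lies in $gL$ for all $y$.
The functions $z_1$, $z_2$ and $z_1+z_2$ lie in $F$ and are full, and no point belongs to all three supports. Hence $x*y=0$ whenever $\widehat x=0$.

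Therefore, each $y\in\K^p$ defines a linear map $\xi_y:F\to Q$ by $\xi_y(\widehat x)=x*y$. These maps form a vector space $\Xi$, which includes $L$ acting by multiplication, and
\begin{equation}\label{full}
\xi(g)\in gL\quad\text{for every }\xi\in\Xi\text{ and every full }g\in F.
\end{equation}
The space $\calV$ is defined by the equation $\sum_j\xi_{e_j}(\widehat{Me_j})=1$, and two linear surjections from $\K^p$ onto $\Xi$ differ by an automorphism of $\K^p$.
Hence $\Xi$ determines $\calV$ up to equivalence. If $\Xi=L$, then $\calV\sim i_{n,p}(\calE_r)$. If $\Xi\neq L$, then $p>r$.
We shall prove that all the spaces with $\Xi\neq L$ are equivalent. This will suffice, because $i_{n,p}(\calS_r)$ satisfies our assumptions and is
not equivalent to $i_{n,p}(\calE_r)$, by Section \ref{uniquesection}.

\vskip 2mm
\noindent\textbf{The case $r=3$.}
Set $g_0:=1+z_3$, and let $\alpha$ range over $\{z_1,z_2,z_1+z_2\}$. The functions $\alpha$, $\alpha+\delta$, $g_0+\delta$ and $g_0+\alpha+\delta$
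are non-zero at four points at least, so they are full.
Let $\xi\in\Xi$. By \eqref{full}, the function $\xi(\delta)=\xi(\alpha)+\xi(\alpha+\delta)$ vanishes at each $z\neq e_3$ such that $\alpha(z)=0$.
Varying $\alpha$ gives $\xi(\delta)\in\K\delta$. After adding an element of $L$ to $\xi$, we have $\xi(\delta)=0$.

Next, $\xi(g_0)=\xi(g_0+\delta)\in(g_0+\delta)L$. Adding an element of $\Vect(z_1,z_2)$ to $\xi$ does not change $\xi(\delta)$.
In this way we ensure that $\xi(g_0)$ is a multiple of $(g_0+\delta)z_3=\delta$.

Finally, write $\xi(\alpha)=\alpha\lambda$ and $\xi(\alpha+\delta)=(\alpha+\delta)\lambda'$ with $\lambda,\lambda'\in L$. These two functions are equal.
On the support of $\alpha$ this gives $\lambda=\lambda'$, and then at $e_3$ it gives $\lambda(e_3)=0$.
Consider the two points at which $\alpha=1$ and $z_3=0$. Both $g_0+\alpha+\delta$ and $\delta$ vanish there, and hence so does
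$\xi(\alpha)=\xi(g_0+\alpha+\delta)+\xi(g_0)$. Thus $\lambda$ vanishes at these two points, which form a basis with $e_3$. Therefore $\xi(\alpha)=0$.

Modulo $L$, every element of $\Xi$ is thus a multiple of the map $\xi_0$ that annihilates $z_1,z_2,\delta$ and takes $g_0$ to $\delta$.
Hence $\Xi\neq L$ implies $\Xi=L\oplus\K\xi_0$.

\vskip 2mm
\noindent\textbf{The case $r=2$.}
Here $F$ and $Q$ both consist of all the functions on the three-point set $\Gamma$. As $1$ is full, we have $\Xi=L\oplus\Xi_0$, where $\Xi_0:=\{\xi\in\Xi:\xi(1)=0\}$.
For $z\in\Gamma$, let $\delta_z$ be the indicator function of $\{z\}$.
Let $\xi\in\Xi_0$. By \eqref{full}, the function $\xi(\delta_z)=\xi(1+\delta_z)$ vanishes at $z$. Moreover $\sum_z\xi(\delta_z)=0$.
Hence there is a unique function $\theta$ on $\Gamma$ such that
$$\forall z\in\Gamma,\quad\xi(\delta_z)=\theta\cdot(1+\delta_z),$$
and $\xi\mapsto\theta$ is linear and one-to-one.

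If $\theta$ were non-zero at two points, we would have $\xi(\delta_z)=1+\delta_z$ for some $z$.
With $\lambda\in L$ such that $\lambda(z)=1$, this gives $(\xi+\lambda)(\delta_z)=1$, so $\omega$ would be a single product $x*y$. This contradicts $\lrk(\calV)=2$.
Hence, if $\Xi\neq L$, then $\Xi_0$ has exactly one non-zero element, for which $\theta=\delta_z$ with $z\in\Gamma$.

The group $\GL_2(\K)$ acts transitively on $\Gamma$, and it acts on $F$ by algebra automorphisms $\sigma$ that preserve $L$.
The maps $\xi\mapsto\sigma\xi\sigma^{-1}$ therefore permute the three possible spaces $\Xi$ transitively.
As $\sigma$ fixes $1$ and lifts to an automorphism of $\K^n$ through $x\mapsto\widehat x$, the three corresponding spaces $\calV$ are equivalent.
\end{proof}

\subsection{The existence statement in the general case (II): conclusion}\label{generalsection}

Recall that we may replace $\calV$ with $\calV^T$. By Propositions \ref{tallprop} and \ref{sporadicprop}, we may thus assume that every tall section of $\calV$, and of $\calV^T$,
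is obtained from a space $\calN$ or $\calE_k\vee\calN$ by adding free rows, where $\calN$ is a non-empty join of square blocks. Two cases remain.

\paragraph{Case 1: no space $\calE_k\vee\calN$ occurs.}
We adapt the last lemma of \cite{dSPbelow}. Choose $M\in\calV$ with rank $r$, and set $X_0:=\im M$ and $Y_0:=\im M^T$. The section $\calW:=\calV\cap(X_0\otimes Y_0)$ is a maximal space.
The space $X_1:=\{x:x*Y_0=\{0\}\}$ consists of the free vectors of a tall section, so it has dimension $n-r$.
As $\calW$ has no non-zero free vector, $\K^n=X_0\oplus X_1$. Likewise, $\K^p=Y_0\oplus Y_1$ with $X_0*Y_1=\{0\}$.

Assume that $x*y\neq0$ for some $(x,y)\in X_1\times Y_1$. By Lemma \ref{sectionlemma}(b), the matrices of $X_0\otimes Y_0$ whose class is $\omega$ or $\omega+x*y$ form
an affine subspace of codimension $\binom{r+1}{2}-1$. By Theorem \ref{bound}, one of them has rank less than $r$, and its class cannot be $\omega$. Hence
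$\omega+x*y=\sum_{i=1}^{r-1}x_i*y_i$ for some $x_i\in X_0$ and $y_i\in Y_0$. As $r\geq2$, we can write
$$\omega=(x_1+x)*(y_1+y)+\sum_{i=2}^{r-1}x_i*y_i,$$
which contradicts $\lrk(\calV)=r$. Therefore $X_1*Y_1=\{0\}$ and $\calV\sim i_{n,p}(\calW)$. We conclude by Theorem \ref{squaretheo}.

\paragraph{Case 2: some space $\calE_k\vee\calN$ occurs.}
We may assume that it occurs for $\calV^T$. Set $m:=r-k\geq1$. Let $\calB$ be deduced from $i_{k,p-m}(\calE_k^T)$ by adding the $k$-th column to the $(k+1)$-th.
The matrices of $\calB$ that vanish outside the first $k$ columns form the space $\calU_k$.
After an equivalence, we have:
\begin{center}
(R1): the matrices of $\calV$ whose first $n-r$ rows vanish form the space $\calN'\vee\calB$,
\end{center}
where $\calN'$ is maximal of size $m$. Set $Y_0:=\Vect(e_1,\dots,e_r)\subset\K^p$.
Proposition \ref{peelprop} applies to the tall section $\calV\cap(\K^n\otimes Y_0)$, with $\calC=\calU_k$, and its row operations preserve (R1). Hence we may also assume:
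\begin{center}
(R2): the matrices of $\calV$ whose last $p-r$ columns vanish form the space $\calA\vee\calU_k$,
\end{center}
where $\calA\subset\Mat_{n-k,m}(\K)$ is $m$-optimal. Set
$$X':=\K^{n-k}\times\{0\},\qquad X'':=\{0\}\times\K^k,\qquad Y'':=\{0\}\times\K^{p-m}.$$
We identify $X''$ with $\K^k$, and we write the vectors of $Y_0$ as $v=(v',v'')\in\K^m\times\K^k$.

\begin{claim}\label{lastclaim}
One has $x*y=0$ for all $(x,y)\in X'\times Y''$.
\end{claim}

\begin{proof}
Let $u\in X''\setminus\{0\}$. If $v\in Y_0$ and $(x+u)*v=0$, then (R2) shows that $u(v')^T=0$ and $u(v'')^T\in\dir{\calU_k}$, so $v=0$ by Lemma \ref{blocklemma}(a).
Thus $(x+u)*Y_0$ has dimension $r$, and by Lemma \ref{sectionlemma}(c) it contains $(x+u)*y$.

In the same way, as $\dir{\calU_k}$ contains no rank $1$ matrix, Lemma \ref{sectionlemma}(c) applied to the $k$-optimal space $\calB$ yields $y_0\in Y_0\cap Y''$ such that
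$u(y+y_0)^T$, seen as a $k\times(p-m)$ matrix, lies in $\dir\calB$. Then $u*y=u*y_0$ by (R1), whereas $x*y_0=0$ by (R2).
Hence $x*y=(x+u)*(y+y_0)$. We have found, for every $u\neq0$, a vector $v_u\in Y_0$ such that
$$x*y=(x+u)*v_u.$$
For non-zero vectors $u$ and $w$ of $X''$, the matrix $(x+u)v_u^T+(x+w)v_w^T$ thus lies in $\dir\calV$. By (R2),
$$u(v'_u)^T=w(v'_w)^T\qquad\text{and}\qquad u(v''_u)^T+w(v''_w)^T\in\dir{\calU_k}.$$
Fix $u$. As $k\geq2$, we can take $w\neq u$, and the first relation gives $v'_u=0$.
Next, let $z\in\K^k\setminus\{0\}$, with witness $h(z)$ for $\calU_k$. Taking $w\neq0$ orthogonal to $h(z)$ in the second relation gives $h(z)^Tu(v''_u)^Tz=0$.
This holds for all $z$, so $u(v''_u)^T\in\dir{\calU_k}$ by Lemma \ref{witnesslemma}(a). Hence $v''_u=0$, and $x*y=0$.
\end{proof}

By (R1), (R2) and Claim \ref{lastclaim}, the space $\dir\calV$ includes the translation vector space of $\calA\vee\calB$.
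By (R2), the spaces $\calV$ and $\calA\vee\calB$ have a common point. Both are $r$-optimal, so $\calV=\calA\vee\calB$.
Finally, Proposition \ref{tallprop} gives $\calA\sim i_{n-k,m}(\calX)$ for an admissible join $\calX$ of weight $m$ with $m$ columns. Hence
$$\calV\sim i_{n,p}\bigl(\calX\vee\calE_k^T\bigr),$$
and $\calX\vee\calE_k^T$ is an admissible join of weight $r$. Theorem \ref{maintheo} is proved.

\end{document}
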